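\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\D}{\mathbb{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Wh}{\widehat{W}}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Int}{int}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rmk}{Remark}[section]

\title{\textbf{Floer planes, Hardy's inequality and stability of non-complex-hyperbolicity}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Biolley extended Bangert's theorem on entire curves in almost-complex tori to Stein manifolds whose symplectic capacity grows slowly. We give a short proof of her theorem. Her argument cuts pseudo-holomorphic disks out of Floer trajectories and confines them by means of quasi-minimizing currents. We apply Hardy's inequality directly to the plane domain on which a trajectory is holomorphic, holes included. This removes the assumptions on the Hessian and on the radial curvature, and shows that almost-K\"ahler hyperbolicity forces the capacity to grow exponentially with the distance.
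\end{abstract}

An \textbf{entire curve} in an almost-complex manifold is a non-constant pseudo-holomorphic map defined on $\C$. On a closed manifold the absence of entire curves is an open condition, and there is no general reason for such curves to survive a deformation of the structure. Bangert \cite{Ba} proved that on a torus they do, as long as the structure is tamed by the standard symplectic form.

Biolley \cite{Bi} explained this, for compatible structures, in terms of Floer cohomology. A domain $W$ with contact type boundary has a \textbf{capacity} $\mu(W)$, the action at which its fundamental class stops being represented in Floer cohomology. Her main theorem says that if the sublevel sets $M_a$ of a Stein manifold have slowly growing capacity, then pseudo-holomorphic disks with arbitrarily large derivative exist for every uniformly compatible structure. The definitions are recalled in sections \ref{s:complex} and \ref{s:floer}.

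\begin{thm}[{\cite[Theorems 0.6 and 6.2]{Bi}}]\label{main}
Let $(M,\omega,J_0,\psi)$ be a Stein manifold with an isoperimetric value $m$. Assume one of the following:
\begin{enumerate}
\item $M$ has $II_\delta$-bounded geometry and $\mu(M_a)=O\big(a^{(1-\delta)m/2}\big)$;
\item $M$ has $I_\delta$-bounded geometry and $\mu(M_a)=O\big(a^{\min(1-\delta,\,(1+\delta)m/2)}\big)$.
\end{enumerate}
Then no uniformly compatible $J$ on $M$ is almost-K\"ahler hyperbolic. For every compatible $J$ on a compact quotient of $M$, both the quotient and $M$ contain an entire curve.
\end{thm}

The difficulty is that $\partial M_a$ need not be convex for $J$. A Floer trajectory is $J$-holomorphic while it lies in $M_a$, but it can leave $M_a$ and return, so its holomorphic part is a plane domain $\Omega$ with holes. Following Bangert, Biolley extracts a genuine disk. She deforms $J$ with uniform bounds to a convex structure, produces a disk for the deformed structure, and shows that a large subdisk avoids the deformation. This uses quasi-minimizing currents and an iteration of contracting projections, with one argument for each kind of bounded geometry.

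We keep the holes. If $J$ is hyperbolic, the trajectory is Lipschitz for the Poincar\'e metric of $\Omega$. A loop with short image cannot surround a hole, so this metric has a lower bound on its injectivity radius away from the holes. Hardy's inequality then holds, and one test function gives the following estimate. Here $S(\gamma)$ denotes the symplectic area enclosed by a contractible loop $\gamma$.

\begin{thm}\label{growth}
Let $C,\kappa,\ell_0>0$ and $p>1$. There is a constant $c>0$, depending only on these numbers, with the following property. Let $W$ be an $\omega$-convex domain and $J$ any compatible structure on $W$ such that
\begin{itemize}
\item[(H)] $|f'(0)|\le C$ for every $J$-holomorphic $f:\D\to W$;
\item[(I)] $|S(\gamma)|\le\kappa\length(\gamma)^p$ for every contractible loop of length at most $\ell_0$.
\end{itemize}
If $x_0\in W$ and $R=\dist(x_0,\partial W)\ge4$, then $\mu(W)\ge c\,e^{cR}$.
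\end{thm}

Theorem \ref{main} follows in a few lines. Hypothesis (I) is automatic in an aspherical covering of a closed manifold, so we also get:

\begin{cor}\label{closed}
Let $(X,\omega)$ be closed, with $\omega|_{\pi_2(X)}=0$. Suppose that a covering of $X$ contains $\omega$-convex domains $W_j$ with inradii $R_j\to\infty$ and $\mu(W_j)\le e^{o(R_j)}$. Then every compatible $J$ on $X$ admits an entire curve.
\end{cor}

Biolley's existence theorem for disks, on which her proof rests, is not needed for these results. We recover it at the end with the same tools, the boundary condition being understood as properness.

\begin{thm}[{\cite[Theorem 3.1]{Bi}}]\label{disk}
Let $W$ be an $\omega$-convex domain with $\mu(W)<\infty$, and let $J$ be a compatible structure preserving the contact hyperplanes of $\partial W$. Through every interior point passes a proper $J$-holomorphic disk $f:\D\to\Int W$ with $\area(f)\le\mu(W)$.
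\end{thm}

Bangert's theorem has been extended in other directions by Li and Wu \cite{LW}, who use his confinement argument, and by Cattalani \cite{Ca} and Nguyen \cite{Ng}, who use Lagrangian boundary conditions and Duval's theorem on Ahlfors currents \cite{Du}. The closest work is that of Liu, Yang and You \cite{LYY}. They prove a linear isoperimetric inequality for genus zero curves in a compact Brody-hyperbolic manifold. Applying it to multiply connected pieces of projective lines, they obtain entire curves when the universal cover is exhausted by regions that embed in balls of subexponential size. Thus multiply connected curves and the exponential threshold already appear there, and Corollary \ref{closed} is a Floer-theoretic counterpart of their criterion. Their inequality is proved by a concentration-compactness analysis based on the Federer--Fleming inequality. It requires a compact target, which Theorem \ref{main} does not provide. We do not use it.

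The individual tools below are known. Obtaining holomorphic curves by degenerating Floer trajectories is due to Hermann \cite{He} and Biolley; see also \cite{AFO,Zh}. Hardy's inequality on uniformly perfect plane domains goes back to Ancona \cite{An} and Fern\'andez \cite{Fe}. Our local version combines a gradient bound of the type found by Osgood \cite{Os} with Gromov's use of bounded primitives \cite{Gr}. The exponential test function is Agmon's \cite{Ag}, and Lemma \ref{loops} is the usual monotonicity argument, which also occurs in \cite{Bi}. No result of \cite{Bi} is assumed. Its Theorem 6.1, an intermediate criterion that takes confinement as a hypothesis, is bypassed rather than reproved.

The plan is as follows. Sections \ref{s:complex} and \ref{s:floer} contain the definitions and the standard Floer theory. Section \ref{s:plane} constructs the Floer plane and section \ref{s:hardy} proves Hardy's inequality. Theorems \ref{growth} and \ref{main} are proved in section \ref{s:stab}, and Theorem \ref{disk} in section \ref{s:disk}.

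\section{Complex hyperbolicities and Stein manifolds}\label{s:complex}

All almost-complex structures are smooth and compatible with $\omega$. Lengths are measured with $g=\omega(\cdot,J\cdot)$ unless stated otherwise. For a $J$-holomorphic map $f$ of the variable $x+iy$, put $|f'|=|\partial_xf|$. Since $f$ is conformal,
\begin{equation}\label{conf}
f^*\omega=|f'|^2\,dx\wedge dy,\qquad |\nabla(\rho\circ f)|\le|f'|\quad\text{for every $1$-Lipschitz function }\rho .
\end{equation}

\begin{defi}
$(M,\omega,J)$ is \textbf{almost-K\"ahler hyperbolic} if $|f'(0)|$ is bounded over all $J$-holomorphic maps $f:\D\to M$.
\end{defi}

By Brody's theorem, in its almost-complex form \cite{De}, a closed manifold without this property contains an entire curve.

\begin{defi}
A \textbf{Stein manifold} $(M,\omega,J_0,\psi)$ is a connected open manifold with a compatible pair $(\omega,J_0)$ and a proper function $\psi\ge0$ such that $\omega=dd^c\psi$. Neither integrability nor completeness is required. Put $g_0=\omega(\cdot,J_0\cdot)$.
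\begin{itemize}
\item $J$ is \textbf{uniformly compatible} if $g$ and $g_0$ are bi-Lipschitz equivalent.
\item A number $m>1$ is an \textbf{isoperimetric value} if every contractible loop $\gamma$ bounds an oriented surface of $g_0$-area at most $(A\length_{g_0}\gamma)^{m/(m-1)}$, where $A$ is a constant.
\item The derivative is \textbf{$\delta$-bounded}, for $\delta\ge0$, if $|d\psi|_{g_0}^2=O(\psi^{1+\delta})$ as $\psi\to\infty$.
\end{itemize}
\end{defi}

In \cite{Bi}, \textbf{$I_\delta$-bounded geometry} means a $\delta$-bounded derivative together with a lower bound on the Hessian of $\psi$. Likewise \textbf{$II_\delta$-bounded geometry} means a $\delta$-bounded derivative together with a radial curvature condition. We use only the bound on the derivative. It appears in \cite{Bi} with two normalizations, amounting to $\psi^{1+\delta/2}$ and $\psi^{1+\delta}$, and we have taken the weaker hypothesis.

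We fix a base point $x_0$. For a regular value $a>\psi(x_0)$, the domain $M_a$ is the component of $\{\psi\le a\}$ containing $x_0$. A \textbf{compact quotient} of $M$ is a closed manifold covered by $M$, with deck transformations preserving $\omega$ and $J_0$.

\section{Short review of Floer cohomology}\label{s:floer}

An \textbf{$\omega$-convex domain} is a compact connected symplectic manifold $(W^{2n},\omega)$ with contact type boundary $\Sigma$ and $\omega|_{\pi_2(W)}=0$. The domains $M_a$ are examples. Let $\alpha$ be the contact form, $\xi=\ker\alpha$, and $Y$ the Reeb field. The completion is $\Wh=W\cup(\Sigma\times[1,\infty))$, with $\omega=d(r\alpha)$ on the end. A structure $J$ is of \textbf{contact type} where it is invariant under the Liouville flow, preserves $\xi$ and sends $r\partial_r$ to $Y$. It is \textbf{admissible} if this holds outside a compact set. Every compatible structure on $W$ has an admissible extension, because compatible structures form a bundle with contractible fibers.

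For a Hamiltonian $H$, let $\iota_{X_H}\omega=-dH$. The action of a contractible loop is $\A_H(\gamma)=S(\gamma)-\int_0^1H(\gamma)\,dt$. Floer's equation for $u:\R\times\R/\Z\to\Wh$ is
\begin{equation}\label{floer}
\partial_su+J(\partial_tu-X_H)=0 .
\end{equation}
The energy of a solution is the integral of the nonnegative form
\begin{equation}\label{energy}
\sigma=|\partial_su|^2\,ds\wedge dt=u^*\omega-d\big((H\circ u)\,dt\big),
\end{equation}
and $\frac{d}{ds}\A_H(u(s,\cdot))=\int_0^1|\partial_su|^2dt$. The Floer differential, over $\Z_2$, counts solutions from the input at $s=-\infty$ to the output at $s=+\infty$.

The periods of the Reeb flow form a closed set of measure zero. For $b>0$ outside this set, one has the truncated Floer cohomology $FH^*(W,b)$ and a natural map
\[
c_b:FH^n(W,b)\longrightarrow H^{2n}(W,\partial W)=\Z_2 .
\]
The \textbf{capacity} is $\mu(W)=\inf\{b: c_b=0\}$. It scales linearly with $\omega$. Since $c_b$ factors through $c_{b'}$ for $b'<b$, it vanishes for all $b>\mu(W)$. We need only the construction of $c_b$ \cite{Vi} and the basic compactness theorems \cite{MS,Sa}, in the following form.

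\medskip
\noindent\textbf{(F1)} Let $H=h(r)$ vanish exactly on $W\cup\{r\le1+\eta\}$, with $h$ convex and of slope $b$ for $r\ge1+2\eta$. Let $F$ be a Morse function on $W$, extended to the end as a nondecreasing function of $r$, with positive derivative on $[1,1+\eta]$ and constant for $r\ge1+2\eta$. Let $J$ be admissible and $\epsilon_k\searrow0$. Small generic time-dependent perturbations of $(H+\epsilon_kF,J)$, supported in a fixed compact set, give pairs $(H_k,J_k)\to(H,J)$ in $C^\infty$, with $H_k=\epsilon_kF$ on $W$. For large $k$ their Floer complexes compute $FH^*(W,b)$ and have two kinds of generators:
\begin{itemize}
\item the critical points of $F$ in $W$, a point of index $i$ having degree $n-i$;
\item non-constant orbits outside $W$, of action at most $\max(rh'-h)+o(1)\le(1+2\eta)b+o(1)$.
\end{itemize}
The non-constant orbits span a subcomplex. The quotient computes $H^{*+n}(W,\partial W)$, and the projection induces $c_b$.

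\medskip
\noindent\textbf{(F2)} By the maximum principle, the trajectories of these complexes stay in a fixed compact set. Since $\omega|_{\pi_2}=0$, a sequence of solutions of (\ref{floer}) with values in a compact set, bounded energy and smoothly convergent data has a subsequence converging in $C^\infty_{\rm loc}$. A $J$-holomorphic punctured disk with finite area and relatively compact image extends smoothly over the puncture.

\section{Finite capacity and Floer planes}\label{s:plane}

We identify the cylinder with $\C^*$ by $z=e^{2\pi(s+it)}$.

\begin{prop}\label{plane}
Let $\mu(W)<b$. There are $\eta>0$ and a Hamiltonian $H=h(r)$ as in (F1) with the following property. For every admissible $J$ and every $x_0\in\Int W$, there is a smooth map $u:\C\to\Wh$ solving (\ref{floer}) on $\C^*$ such that
\[
u(0)=x_0,\qquad \int_\C\sigma<b,\qquad u^{-1}(W)\text{ is compact.}
\]
\end{prop}

\begin{proof}
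Give $H$ a slope $b'\in(\mu(W),b)$ which is not a period, and choose $\eta$ with $(1+2\eta)b'<b$. As $W$ is connected, we can choose $F$ with $x_0$ as its only local minimum, and with $F=\pi|x|^2$ on a closed Darboux ball $B\subset\Int W$ centered at $x_0$.

In the quotient complex of (F1), $x_0$ is the only generator of degree $n$, so it represents the nonzero class of $H^{2n}(W,\partial W)$. Since $c_{b'}=0$, it is not a cocycle of the full complex. Hence there is a trajectory $u_k$ of $(H_k,J_k)$ from $x_0$ to a non-constant orbit. As $x_0$ has action $0$, its energy is at most $(1+2\eta)b'+o(1)$. Translate $u_k$ so that $s=0$ is the first time at which the loop $u_k(s,\cdot)$ meets $\partial B$.

We first show that $u_k$ approaches $x_0$ at a rate independent of $k$. For a loop $\gamma=\sum_j c_je^{2\pi ijt}$ in $B$ and $\epsilon_k\le\frac12$,
\[
\A_{H_k}(\gamma)=\pi\sum_j(j-\epsilon_k)|c_j|^2\le2\pi\sum_j(j-\epsilon_k)^2|c_j|^2=\frac1{2\pi}\|\dot\gamma-X_{H_k}\|_{L^2}^2 ,
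\]
with Euclidean norms. The action $a_k(s)$ of $u_k(s,\cdot)$ is the energy of $u_k$ on $(-\infty,s]$. By the inequality above and (\ref{floer}), $a_k'\ge\nu a_k$ for $s\le0$, with $\nu>0$ independent of $k$. Thus $a_k(s)\le be^{\nu s}$. Applying Cauchy--Schwarz on unit intervals, we get, in the coordinates of $B$,
\begin{equation}\label{decay}
\|u_k(s,\cdot)\|_{L^2}\le \text{const}\sum_{j\ge0}a_k(s-j)^{1/2}\le \text{const}\cdot e^{\nu s/2}\qquad(s\le0).
\end{equation}

By (F2), a subsequence converges to a solution $u$ for $(H,J)$ of energy $E<b$. For $s\le0$ it takes values in $B$, where $H=0$, so it is $J$-holomorphic there and extends over $z=0$. By (\ref{decay}), $u(0)=x_0$. Since $u$ also meets $\partial B$, we have $E>0$.

Finally, suppose $u(s_j,t_j)\in W$ with $s_j\to+\infty$. By (F2), a subsequence of the translates $u(\cdot+s_j,\cdot)$ converges to a solution of zero energy, that is, to a periodic orbit of $H$. This orbit meets $W$ and has action $E>0$. But the orbits meeting $W$ are constant and have action $0$. So $u^{-1}(W)$ is compact.
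\end{proof}

We denote by $\Omega$ the component of $u^{-1}(\Int W)$ containing $0$. It is a bounded plane domain on which $u$ is $J$-holomorphic, and $u(\partial\Omega)\subset\partial W$.

\section{A complex tool: Hardy's inequality}\label{s:hardy}

Let $\Omega\subset\C$ be a bounded domain. Its Poincar\'e metric $\lambda|dz|$ is characterized by
\begin{equation}\label{poinc}
\lambda(P(\zeta))\,|P'(\zeta)|=\frac1{1-|\zeta|^2}
\end{equation}
for every holomorphic covering $P:\D\to\Omega$. It satisfies $\Delta\log\lambda=4\lambda^2$. For $0<\theta\le1$, call $z\in\Omega$ \textbf{$\theta$-thick} if a covering with $P(0)=z$ is injective on $\{|\zeta|<\theta\}$. Let $\|\cdot\|$ be the norm of $L^2(\Omega,dx\,dy)$.

\begin{lemma}\label{hardy}
Let $\phi$ be Lipschitz with compact support in $\Omega$, and suppose that every point where $\phi\neq0$ is $\theta$-thick. Then
\[
\|\lambda\phi\|\le\frac2\theta\,\|\nabla\phi\| .
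\]
\end{lemma}

\begin{proof}
Let $z=P(0)$ be $\theta$-thick. The logarithmic derivative of (\ref{poinc}) at $\zeta=0$ gives $|\nabla\log\lambda|(z)=\lambda(z)\,|P''(0)/P'(0)|$. Bieberbach's inequality states that $|a_2|\le2$ for an injective holomorphic function $\zeta+a_2\zeta^2+\cdots$ on $\D$. Applied to $(P(\theta\zeta)-z)/(\theta P'(0))$, it gives $|P''(0)/P'(0)|\le4/\theta$. Therefore
\[
4\|\lambda\phi\|^2=\int\phi^2\,\Delta\log\lambda=-2\int\phi\,\nabla\phi\cdot\nabla\log\lambda\le\frac8\theta\,\|\lambda\phi\|\,\|\nabla\phi\| .\qedhere
\]
\end{proof}

\section{Stability of non-complex-hyperbolicity}\label{s:stab}

Let $W,J,x_0,R$ be as in Theorem \ref{growth}. We may assume that $\mu(W)<\infty$. Extend $J$ to an arbitrary admissible structure, fix $b>\mu(W)$, and let $u$ be the plane of Proposition \ref{plane}.

By smoothing the distance to the boundary, choose a smooth function $\rho\ge0$ with compact support in $\Int W$, such that $|d\rho|\le1$ and $\rho(x_0)\ge R-1$. Extend it by zero and put $v=\rho\circ u$. This is a smooth compactly supported function on $\C$ which vanishes on $\partial\Omega$.

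\subsection{An isoperimetric lemma}

Choose $0<\ell_1\le\min(1,\ell_0)$, depending only on $\kappa,p,\ell_0$, such that $\kappa\ell_1^{p-1}\le1-\frac1p$.

\begin{lemma}\label{loops}
Let $\Gamma\subset\C$ be a piecewise smooth Jordan curve on which $v\ge1$. If $\Gamma$ surrounds a zero of $v$, then $u|_\Gamma$ has length at least $\ell_1$.
\end{lemma}

\begin{proof}
Let $U\subset\C$ be a compact region with piecewise smooth boundary and $u(\partial U)\subset W$. Its boundary curves are mapped to loops $\gamma_i$ which are contractible in $\Wh$, hence in $W$. Since $H$ vanishes on them, (\ref{energy}) gives $\int_U\sigma=\int_Uu^*\omega=\sum\pm S(\gamma_i)$. If their total length $\ell$ is at most $\ell_0$, then (I) yields
\begin{equation}\label{iso}
\int_U\sigma\le\kappa\sum\length(\gamma_i)^p\le\kappa\ell^p .
\end{equation}

Let $D$ be the closed disk bounded by $\Gamma$, and suppose that $u|_\Gamma$ has length $L<\ell_1$. For $0<y<1$ put
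\[
E(y)=\int_{D\cap\{v\le y\}}\sigma,\qquad \ell(y)=\length\big(u|_{D\cap\{v=y\}}\big).
\]
By (\ref{iso}) for $U=D$, we have $E(y)\le\kappa L^p$.

Let $y$ be a regular value of $v$. Then $D\cap\{v=y\}$ is a nonempty union of circles in the interior of $D$, and $\ell(y)>0$ by (\ref{conf}). Moreover $E(y)\le\kappa\ell(y)^p$. This follows from (\ref{iso}) if $\ell(y)\le L$, and from $E(y)\le\kappa L^p$ otherwise.

Where $v>0$, the map $u$ is holomorphic and $\sigma=u^*\omega$. So (\ref{conf}) and the coarea formula give, for almost every $y$,
\[
E'(y)\ge\ell(y)\ge(E(y)/\kappa)^{1/p}.
\]
In particular the increasing function $E$ is positive, and $(E^{1-1/p})'\ge(1-\frac1p)\kappa^{-1/p}$ almost everywhere. Integrating over $(0,1)$, we get $(\kappa L^p)^{1-1/p}\ge(1-\frac1p)\kappa^{-1/p}$. This means $\kappa L^{p-1}\ge1-\frac1p$, contradicting $L<\ell_1$.
\end{proof}

\subsection{Proof of Theorem \ref{growth}}

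Apply (H) to $u\circ P$ for all coverings $P:\D\to\Omega$. Together with (\ref{conf}) and the energy bound, this gives
\begin{equation}\label{lip}
|\nabla v|\le|u'|\le C\lambda\quad\text{on }\Omega,\qquad \|\nabla v\|^2\le b .
\end{equation}
Put $\tau=\ell_1/2C$ and $\theta=\tanh\tau$, so that $\{|\zeta|<\theta\}$ is the Poincar\'e ball of radius $\tau$.

\emph{Every $z\in\Omega$ with $v(z)\ge2$ is $\theta$-thick.} Otherwise the injectivity radius at $z$ is less than $\tau$. Two radii of the largest embedded ball centered at $z$ then form a Jordan curve $\Gamma\ni z$, not contractible in $\Omega$, of Poincar\'e length less than $2\tau$. By (\ref{lip}), $u|_\Gamma$ has length less than $\ell_1\le1$, so $v\ge1$ on $\Gamma$. Being non-contractible, $\Gamma$ surrounds a point of $\partial\Omega$, where $v=0$. This contradicts Lemma \ref{loops}.

Lemma \ref{hardy} therefore applies to
\[
\phi=e^{\beta(v-2)_+}-1,\qquad \beta=\frac{\theta}{4C}.
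\]
By (\ref{lip}), $|\nabla\phi|\le\beta(\phi+1)|\nabla v|\le\beta C\lambda\phi+\beta|\nabla v|$. Hence
\[
\|\lambda\phi\|\le\frac{2\beta}{\theta}\big(C\|\lambda\phi\|+\sqrt b\big)=\frac12\|\lambda\phi\|+\frac{\sqrt b}{2C},
\]
that is, $C^2\|\lambda\phi\|^2\le b$.

On the other hand $v(0)\ge R-1\ge2$, so $0$ is $\theta$-thick. The Poincar\'e ball of radius $\tau$ about $0$ is thus embedded and has area at least $\pi\theta^2$. On this ball $v\ge R-1-C\tau\ge R-\frac32$. Letting $b$ decrease to $\mu(W)$, we obtain
\[
\mu(W)\ge\pi\theta^2C^2\big(e^{\beta(R-7/2)}-1\big)^2 .
\]
For $R\ge4$ the right side is at least $c\,e^{cR}$, with $c>0$ depending only on $\theta$ and $C$. \qed

\subsection{Proof of Theorem \ref{main} and Corollary \ref{closed}}

\begin{proof}[Proof of Theorem \ref{main}]
In both cases the derivative is $\delta$-bounded and
\begin{equation}\label{slow}
\mu(M_a)=O\big(a^{N(1-\delta)}\big)\qquad\text{for some }N>0 .
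\end{equation}
Suppose that a uniformly compatible $J$ is almost-K\"ahler hyperbolic. Then (H) holds on all the $M_a$ with the same constant. Since $\omega$ is exact, $S(\gamma)$ is the integral of $\omega$ over any oriented surface in $M$ bounded by $\gamma$, so $|S(\gamma)|$ is at most the $g_0$-area of that surface. As $g$ and $g_0$ are equivalent, (I) holds with $p=m/(m-1)$ and constants independent of $a$.

Integrating the bound on $d\psi$ along paths gives constants $a_0$ and $c_1>0$ such that
\[
R_a:=\dist(x_0,\partial M_a)\ge c_1\int_{a_0}^{a}y^{-(1+\delta)/2}\,dy\qquad(a>a_0).
\]
After multiplying $\omega$ and $\psi$ by a constant, we may assume that $R_a\ge4$ for large $a$. Theorem \ref{growth} gives $\mu(M_a)\ge c\,e^{cR_a}$. So $\mu(M_a)$ grows faster than every power of $a$ if $\delta<1$, tends to infinity if $\delta=1$, and is bounded away from zero if $\delta>1$. Each case contradicts (\ref{slow}).

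A compatible structure on a compact quotient lifts to a uniformly compatible structure on $M$. Disks with unbounded derivative project to the quotient, where Brody's theorem gives an entire curve. This curve lifts to $M$.
\end{proof}

\begin{rmk}
For $\delta<1$ the proof only needs $\mu(M_a)\le\exp\big(o(a^{(1-\delta)/2})\big)$ along some sequence $a\to\infty$. In this range it also gives \cite[Theorem 0.7]{Bi} for all uniformly compatible $J$, without the bound on $dd^c_J\psi$ required there.
\end{rmk}

\begin{proof}[Proof of Corollary \ref{closed}]
If $(X,J)$ has no entire curve, Brody's theorem gives (H) on all the $W_j$ with the same constant. A short loop in the covering bounds a geodesic cone of area at most $\kappa\length^2$, with $\kappa$ uniform because $X$ is closed. By asphericity this cone computes $S(\gamma)$, so (I) holds with $p=2$. Theorem \ref{growth} then contradicts $\mu(W_j)\le e^{o(R_j)}$.
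\end{proof}

\section{Convex structures and pseudo-holomorphic disks}\label{s:disk}

When $J$ preserves the contact hyperplanes, $J$ can be extended so that $\Omega$ has no holes. Hardy's inequality then serves to pass to the limit $b\to\mu(W)$.

\begin{proof}[Proof of Theorem \ref{disk}]
Fix $x_0\in\Int W$ and $b>\mu(W)$, and take $\eta$ and $H$ from Proposition \ref{plane}. Using the Liouville flow, regard an extension of $J$ as a path $(J_r)_{r\ge1}$ of compatible structures on $T\Wh|_\Sigma$. The Levi form of the level $r$ depends only on $J_r$ and its first derivatives along $\Sigma$. It is positive when $J_r\xi=\xi$, and hence also when $J_r$ is $C^1$-close to $J_1$.

Follow any smooth extension for a short time, return along it to $J_1$, and then move to a structure of contact type through structures preserving $\xi$. With a suitable parametrization, this is a smooth extension which is of contact type for $r\ge1+\eta/2$, and for which every level $r\ge1$ is strictly $J$-convex.

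Let $u$ be the corresponding plane. Then $r\circ u$ obeys the strong maximum principle at all points where $r\ge1$. Where $r<1+\eta$, this is because $u$ is holomorphic and $e^{Kr}$ is plurisubharmonic for large $K$. Where $r>1+\eta/2$, it is the usual maximum principle for Floer's equation with a radial Hamiltonian. So the disk bounded by any Jordan curve in $\Omega$ is mapped into $\Int W$, and $\Omega$ is simply connected. Composing $u$ with a Riemann map gives a proper $J$-holomorphic disk in $\Int W$, centered at $x_0$, of area less than $b$.

Let $f_k$ be such disks for $b=\mu(W)+1/k$. The functions $(1-|\zeta|^2)|f_k'(\zeta)|$ are uniformly bounded. Otherwise rescaling would give a non-constant plane of finite area in $W$, hence a sphere of positive area, contrary to $\omega|_{\pi_2}=0$. So a subsequence converges in $C^\infty_{\rm loc}$ to a disk $f:\D\to W$ which is Lipschitz for the Poincar\'e metric, with $f(0)=x_0$ and $\area(f)\le\mu(W)$. By the strong maximum principle, $f$ does not touch $\partial W$.

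Put $v_k=\dist(f_k,\partial W)$ and $v=\dist(f,\partial W)$. Since $f_k$ is proper, Lemma \ref{hardy} applies on $\D$, with $\theta=1$, to $(v_k-\epsilon)_+$ for every $\epsilon>0$. It gives $\|\lambda v_k\|^2\le4\area(f_k)$, and so $\|\lambda v\|<\infty$ by Fatou's lemma. A Lipschitz square-integrable function on the hyperbolic plane tends to zero at infinity. Thus $f$ is proper.
\end{proof}

\begin{rmk}
For such $J$ every point of $\Omega$ is $1$-thick. The proof of Theorem \ref{growth} then works without (I), with $\ell_1=1$. This replaces the quadratic threshold of \cite[Theorem 5.1]{Bi} by an exponential one.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{Ag} S. Agmon, \emph{Lectures on exponential decay of solutions of second-order elliptic equations}, Princeton University Press, 1982.

\bibitem{AFO} P. Albers, U. Frauenfelder, A. Oancea, \emph{Local systems on the free loop space and finiteness of the Hofer--Zehnder capacity}, arXiv:1509.02455.

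\bibitem{An} A. Ancona, \emph{On strong barriers and an inequality of Hardy for domains in $\R^n$}, J. London Math. Soc. 34 (1986).

\bibitem{Ba} V. Bangert, \emph{Existence of a complex line in tame almost complex tori}, Duke Math. J. 94 (1998).

\bibitem{Bi} A.-L. Biolley, \emph{Floer homology, symplectic and complex hyperbolicities}, arXiv:math/0404551.

\bibitem{Ca} S. Cattalani, \emph{Ahlfors currents and symplectic non-hyperbolicity}, arXiv:2504.10790.

\bibitem{De} R. Debalme, \emph{Kobayashi hyperbolicity of almost complex manifolds}, arXiv:math/9805130.

\bibitem{Du} J. Duval, \emph{Sur le lemme de Brody}, Invent. Math. 173 (2008).

\bibitem{Fe} J. L. Fern\'andez, \emph{Domains with strong barrier}, Rev. Mat. Iberoamericana 5 (1989).

\bibitem{Gr} M. Gromov, \emph{K\"ahler hyperbolicity and $L_2$-Hodge theory}, J. Differential Geom. 33 (1991).

\bibitem{He} D. Hermann, \emph{Holomorphic curves and Hamiltonian systems in an open set with restricted contact-type boundary}, Duke Math. J. 103 (2000).

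\bibitem{LW} T.-J. Li, W. Wu, \emph{Note on a theorem of Bangert}, arXiv:1509.08128.

\bibitem{LYY} Q. Liu, Y. Yang, Z. You, \emph{Brody hyperbolicity and genus-zero isoperimetric inequalities}, arXiv:2612.15120.

\bibitem{MS} D. McDuff, D. Salamon, \emph{$J$-holomorphic curves and symplectic topology}, 2nd ed., American Mathematical Society, 2012.

\bibitem{Ng} A. Nguyen, \emph{Entire curves in surface bundles over tori}, arXiv:2611.17783.

\bibitem{Os} B. Osgood, \emph{Some properties of $f''/f'$ and the Poincar\'e metric}, Indiana Univ. Math. J. 31 (1982).

\bibitem{Sa} D. Salamon, \emph{Lectures on Floer homology}, in Symplectic geometry and topology, IAS/Park City Math. Ser. 7, 1999.

\bibitem{Vi} C. Viterbo, \emph{Functors and computations in Floer homology with applications, I}, Geom. Funct. Anal. 9 (1999).

\bibitem{Zh} Z. Zhou, \emph{Symplectic fillings of asymptotically dynamically convex manifolds I}, arXiv:1907.09510.

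\end{thebibliography}

\end{document}
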